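# A short proof of the Hochschild–Serre theorem for topologised monoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Thomas constructed a Hochschild–Serre spectral sequence for continuous, analytic, bounded and pro-analytic cochains on certain monoids, by long calculations with cochains. We prove it in greater generality from two one-term homotopies, each of which substitutes 1 for a variable. The same argument gives his direct product theorem and both of his Shapiro lemmas. His theorem also asserts a five-term sequence for non-open subgroups. We show that this assertion is false as printed, and prove a corrected version with no additional hypothesis.

## 1. Introduction

Thomas [T] considers a monoid $G$ which is the product of a topologised group and commutative topologised monoids, a normal submonoid $N$ of product form, and a "rigidified" $G$-module $A$. The projection to $Q=G/N$ is assumed to have a section. Write $|Q|$ for the underlying abstract monoid. His main theorem [T, Theorem 10.26] makes two assertions, whose terms are recalled in §2.

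**(HS)** If $N$ is open and $Q$ is $A$-pliant, there is a convergent spectral sequence
$$H^p(|Q|,H^q(N,A))\Rightarrow H^{p+q}(G,A).$$

**(5T)** Even if $N$ is not open, there is an exact sequence
$$0\to H^1(Q,A^N)\to H^1(G,A)\to H^1(N,A)^{|Q|}\to H^2(Q,A^N)\to H^2(G,A).$$

The other long proofs in [T] are those of a decomposition of the cochain complex of a direct product (Theorem 11.6) and of Shapiro's lemma (Theorems 9.8 and 12.1).

### Previous work

The only proof of (HS) in this generality that I know is Thomas's. It follows the "direct method" of Hochschild and Serre [HS]. Cochains are extended one variable at a time to compute $E_1$, and a signed shuffle identity computes $E_2$. For the two main calculations, [T] refers to [HS] and to the thesis [T0]. The product theorem needs a further induction along the filtration, and Shapiro's lemma needs a separate long homotopy calculation.

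Shorter proofs are known in other settings.

* For groups there is the double complex method, also in [HS]. It was adapted to continuous cochains in [CW]; see [F, Lemma 3.6] for open normal subgroups. It is usually run with homogeneous cochains, and for monoids the homogeneous resolution need not be free [T, §5].
* For discrete modules over the product of a profinite group and a monoid, one can use injective resolutions [KV, §2.2].
* There is a spectral sequence for condensed cohomology [L, Proposition A.11], but in general that theory differs from cochain cohomology.

### What is new

1. We derive (HS), the product theorem and both Shapiro lemmas from one elementary statement, Proposition 2. There is no extension of cochains, shuffle, injective object or derived functor. The proof of (HS) is §§3–4.
2. The spectral sequence is constructed for every Schreier extension of monoid objects. Openness, commutativity and the product form are not needed. Pliancy serves only to rewrite $E_2$.
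3. **Assertion (5T) is false**, even for a countable metrisable abelian group acting on a Banach space. We prove it for pliant $Q$, and prove it in general with a corrected middle term.

The ingredients are classical. Presheaf coefficients and coinduced modules appear in [SGA3, Exposé I, §5], resolutions with non-equivariant contractions in [HM], and the double complex in [HS]. The simplification comes from combining them with a resolution on which the monoid acts through one variable only. No result of these sources or of [T] is used as an input.

From homological algebra we use two textbook facts: the spectral sequence of a first-quadrant double complex, with its low-degree exact sequence, and the fact that a chain map is a homotopy equivalence if and only if its cone is contractible.

## 2. Setting and statements

Let $\mathbf C$ be a category with finite products and terminal object $*$. Put $|X|=\operatorname{Hom}(*,X)$. A *presheaf* is a functor $\mathbf C^{\mathrm{op}}\to\mathbf{Ab}$. Kernels and cokernels of presheaves are taken objectwise. For an object $X$ and a presheaf $B$, define a presheaf $[X,B]$ by
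$$[X,B](T)=B(X\times T).$$

We write its sections as functions $f(x)$ and suppress the parameter in $T$. Formally, for $x\colon S\to X$ and $t\colon S\to T$, the symbol $f(x)$ means $(x,t)^*f\in B(S)$. Taking $S=X\times T$ recovers $f$, so sections can be defined and compared by formulas in such variables.

Let $P$ be a monoid object. A *$P$-module* is a presheaf $A$ with an additive action of the monoid $\operatorname{Hom}(T,P)$ on $A(T)$, natural in $T$. Put $\mathcal C^n(P,A)=[P^n,A]$, with differential $d=\sum_{i=0}^{n+1}(-1)^id^i$, where
$$
(d^if)(g_1,\dots,g_{n+1})=
\begin{cases}
g_1f(g_2,\dots,g_{n+1}),& i=0,\\
f(g_1,\dots,g_ig_{i+1},\dots,g_{n+1}),&1\le i\le n,\\
f(g_1,\dots,g_n),&i=n+1.
\end{cases}
$$
Let $\mathcal H^n(P,A)$ be the cohomology presheaves of this complex, and let $A^P=\mathcal H^0(P,A)$. Evaluation at $*$ gives the cochain groups $C^n(P,A)=A(P^n)$ and their cohomology $H^n(P,A)$.

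An object $Q$ is *$A$-pliant* if restriction to points gives a bijection $A(Q\times T)\to\prod_{|Q|}A(T)$ for every $T$.

A *Schreier extension* is a pair of homomorphisms $N\to G\xrightarrow{\pi}Q$ of monoid objects, with trivial composite, such that $\pi$ has a section $s$ in $\mathbf C$ for which
$$Q\times N\longrightarrow G,\qquad (x,n)\longmapsto s(x)n \tag{1}$$
is an isomorphism in $\mathbf C$.

### Thomas's setting is a special case

A rigidified $G$-module is a presheaf $A$ in which $A(T)$ is a group of "admissible" functions $|T|\to A(*)$, for instance the continuous ones. It is required that $(g,t)\mapsto gf(t)$ be admissible whenever $f$ is. Pulling back along the graphs of morphisms $T\to G$ makes $A$ a $G$-module in our sense. The cochains, invariants and cohomology are those of [T], and so is pliancy for discrete $Q$.

The monoids of [T, §6] are
$$G=G'\times M'\times M'',\qquad N=N'\times M',\qquad Q=Q'\times M''.$$
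Here $M'$ and $M''$ are commutative, and $\pi'\colon G'\to Q'$ is a quotient of group objects with kernel $N'$. The assumed section gives a section $s'$ of $\pi'$.

"Open" means that $Q$ is discrete, and then a section always exists. Indeed, discrete group objects are just abstract groups, so $|\pi'|$ is an epimorphism of groups and hence onto. Any set-theoretic section is then a morphism.

The morphism $(x,n)\mapsto s'(x)n$ has inverse $g\mapsto(\pi'g,\ s'(\pi'g)^{-1}g)$. Thus $s(x,m'')=(s'(x),1,m'')$ makes $N\to G\to Q$ a Schreier extension.

For $n=(n',m')$ in $N$ and $g$ in $G$ with group component $g'$, put $n^g=(g'^{-1}n'g',m')$. Then $n\mapsto n^g$ is a homomorphism and $ng=gn^g$. The *conjugation action* on $\mathcal C(N,A)$ is
$$(gf)(n_1,\dots,n_q)=g\,f(n_1^g,\dots,n_q^g). \tag{2}$$

### Results

**Theorem A.** *Let $N\to G\to Q$ be a Schreier extension and $A$ a $G$-module.*

1. *The presheaves $\mathcal H^q(N,A)$ are naturally $Q$-modules, and there is a convergent first-quadrant spectral sequence*
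$$E_2^{p,q}=H^p(Q,\mathcal H^q(N,A))\Longrightarrow H^{p+q}(G,A).$$
*In Thomas's setting the action is induced by (2).*
2. *If $Q$ is $A$-pliant, then $E_2^{p,q}=H^p(|Q|,H^q(N,A))$. In particular (HS) holds.*
3. *The edge maps are inflation and restriction. In particular there is an exact sequence*
$$0\to H^1(Q,A^N)\xrightarrow{\inf}H^1(G,A)\xrightarrow{\mathrm{res}}H^0(Q,\mathcal H^1(N,A))\xrightarrow{d_2}H^2(Q,A^N)\xrightarrow{\inf}H^2(G,A). \tag{3}$$

Below, $\simeq$ denotes homotopy equivalence. A cochain is *normalised* if it vanishes whenever 1 is substituted for one of its variables.

**Theorem B.** *For any monoid objects $D,G$ and any $D\times G$-module $A$,*
$$C(D\times G,A)\simeq\operatorname{Tot}C(D,\mathcal C(G,A)),$$
*where $D$ acts on the values of cochains. The same holds for normalised cochains.*

**Theorem C.** *Let $H\to G$ be a homomorphism of monoid objects. Suppose there are morphisms $\rho\colon G\to H$ and $e\colon G\to G$ in $\mathbf C$ with*
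$$\rho(y)e(y)=y,\qquad \rho(hy)=h\rho(y),\qquad e(hy)=e(y). \tag{4}$$
*For an $H$-module $A$, let $\operatorname{Ind}A\subseteq[G,A]$ be defined by $f(hy)=hf(y)$, with $G$ acting by right translation. Then $C(G,\operatorname{Ind}A)\simeq C(H,A)$, and likewise for normalised cochains.*

## 3. Cofree resolutions

For a double complex with commuting differentials $d$ of bidegree $(1,0)$ and $\partial$ of bidegree $(0,1)$, the total differential in bidegree $(p,q)$ is $\Delta=\partial+(-1)^qd$. Exchanging the two directions gives an isomorphic total complex, by the signs $(-1)^{pq}$. So the following standard lemma can be used in either direction.

**Lemma 1.** *Let $K^{p,q}$, with $p\ge-1$ and $q\ge0$, be a double complex of presheaves in which every $K^{\bullet,q}$ is contractible. Then $K^{-1,\bullet}\to\operatorname{Tot}K^{\ge0,\bullet}$ is a homotopy equivalence.*

*Proof.* Up to signs, the cone is $\operatorname{Tot}K$. The given contractions, with signs $(-1)^q$, form a map $\kappa$ of bidegree $(-1,0)$ such that
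$$u:=\Delta\kappa+\kappa\Delta=1+(\partial\kappa+\kappa\partial).$$
The bracket has bidegree $(-1,1)$, so it is nilpotent in each total degree. Thus $u$ is an invertible chain map, and $\kappa u^{-1}$ contracts the cone. ∎

Call a $P$-module *cofree* if it is isomorphic to $[P,B]$, for some presheaf $B$, with the action $(gf)(y)=f(yg)$. Putting $y=1$ shows that the invariants are the constant functions:
$$[P,B]^P=B.$$
A *cofree resolution* of $A$ is a complex of $P$-modules $0\to A\to J^0\to J^1\to\cdots$ with all $J^q$ cofree, which is contractible as a complex of presheaves.

**Proposition 2.** *Let $J=(J^q)_{q\ge0}$ be a complex of cofree $P$-modules.*

*(a) The inclusion $\iota\colon J^P\to\operatorname{Tot}\mathcal C(P,J)$ is a homotopy equivalence.*

*(b) If $J$ is a cofree resolution of $A$, then so is the map $\varepsilon\colon\mathcal C(P,A)\to\operatorname{Tot}\mathcal C(P,J)$ induced by $A\to J^0$. Hence $\mathcal C(P,A)\simeq J^P$.*

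*Proof.* (a) By Lemma 1 it suffices to contract
$$0\to B\to\mathcal C^0(P,[P,B])\to\mathcal C^1(P,[P,B])\to\cdots.$$
Write a $p$-cochain as $f(y;g_1,\dots,g_p)$, where $y$ is the variable of $[P,B]$. Put
$$(\kappa f)(y;g_1,\dots,g_{p-1})=f(1;y,g_1,\dots,g_{p-1}),$$
and put $\kappa f=f(1)\in B$ when $p=0$. Then $\kappa d^0=1$ and $\kappa d^{i+1}=d^i\kappa$ for $0\le i\le p$, where $d^0$ on $B$ means the inclusion. Taking alternating sums gives $\kappa d+d\kappa=1$.

(b) The presheaf $\mathcal C^p(P,-)=[P^p,-]$ is an additive functor of the underlying presheaf, so it preserves contractibility. Apply Lemma 1 in the other direction. ∎

The resolution we need is the cochain complex with the last term of its differential omitted. For $q\ge-1$ put
$$R^q=R_P^qA=[P^q\times P,A],\qquad \partial=\sum_{i=0}^{q+1}(-1)^id^i\colon R^q\to R^{q+1},$$
where $R^{-1}$ means $A$. For $q\ge0$, let $P$ act by right translation in the last variable.

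**Lemma 3.** *$R_PA$ is a cofree resolution of $A$, and $(R_PA)^P=\mathcal C(P,A)$ as complexes.*

*Proof.* The identities $d^jd^i=d^id^{j-1}$ for $i<j$ give $\partial^2=0$, as for $d$. The map $(\partial a)(y)=ya$ is equivariant. So are the later maps, because they only multiply the last variable on the left. Each $R^q=[P,[P^q,A]]$ with $q\ge0$ is cofree.

Let $\sigma\colon R^q\to R^{q-1}$ substitute 1 for the last variable, with $\sigma=0$ on $A$. On $R^q$ we have
$$\sigma d^i=d^i\sigma\quad(0\le i\le q),\qquad \sigma d^{q+1}=1. \tag{5}$$
Thus $\sigma\partial-\partial\sigma=(-1)^{q+1}$, and the maps $(-1)^q\sigma$ form a contraction.

The invariants are the functions independent of the last variable. On these, $\partial$ is the usual differential in the remaining variables. ∎

## 4. The spectral sequence

*Proof of Theorem A(1).* Put $R=R_GA$ and $L=R^N$. We apply Proposition 2 once to $N$ and once to $Q$.

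Under (1), right translation by $N$ affects only the factor $N$ of $G\cong Q\times N$. Hence
$$R^q\cong[N,[G^q\times Q,A]]$$
is cofree over $N$. So $R$ is also a cofree resolution of the $N$-module $A$, and Proposition 2 gives homotopy equivalences
$$\mathcal C(N,A)\xrightarrow{\ \varepsilon\ }\operatorname{Tot}\mathcal C(N,R)\xleftarrow{\ \iota\ }L. \tag{6}$$
Therefore $\mathcal H^q(L)\cong\mathcal H^q(N,A)$.

Under (1), the map $\pi$ is the projection to $Q$. Hence $L^q=[G^q\times Q,A]$, embedded in $R^q$ by $\pi$, and $G$ acts on it through right translation on $Q$. So $L^q$ is a cofree $Q$-module. The differential is $Q$-equivariant because $x$ acts as $s(x)$. This makes $\mathcal H^q(N,A)$ a $Q$-module. Moreover $L^Q=R^G=\mathcal C(G,A)$, so Proposition 2(a), evaluated at $*$, gives
$$C(G,A)\simeq\operatorname{Tot}C(Q,L).$$

Filter the double complex $C^p(Q,L^q)=L^q(Q^p)$ by $p$. Cohomology of presheaves is computed objectwise, so
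$$E_1^{p,q}=\mathcal H^q(L)(Q^p)=C^p(Q,\mathcal H^q(N,A)),\qquad d_1=(-1)^qd.$$
This is the required spectral sequence. It converges because the double complex lies in the first quadrant.

It remains to identify the action in Thomas's setting. For every $G$-module $B$, formula (2) defines operators on $\mathcal C(N,B)$. They commute with $d$, are natural in $B$, and agree in degree 0 with the given action on $B$. Taking $B=A$ and $B=R^q$ shows that both maps in (6) are equivariant. So the action just constructed is conjugation. ∎

*Proof of Theorem A(2).* Applying pliancy $p$ times gives an isomorphism of complexes
$$A(N^\bullet\times Q^p)\cong\prod_{|Q|^p}A(N^\bullet).$$
Products of abelian groups are exact, so $E_1^{p,q}=\operatorname{Map}(|Q|^p,H^q(N,A))$. This identification is restriction to points, so it commutes with each $d^i$. ∎

This proves (HS).

## 5. The five-term sequence

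The low-degree exact sequence of the spectral sequence has the terms displayed in (3). We only have to identify its maps.

*Proof of Theorem A(3).* We first show that, for any $P$ and $A$, the two maps
$$\varepsilon,\iota\colon C(P,A)\to\operatorname{Tot}C(P,R_PA)$$
agree on cohomology. This is clear in degree 0. Identify $C^p(P,R^q)$ with $A(P^{q+1}\times P^p)$, listing the variables of $R^q$ first. Given a cocycle $f$ of degree $n\ge1$, define $F$ of total degree $n-1$ by $F^{p,q}=(-1)^qf$. For $p+q=n$,
$$(\Delta F)^{p,q}=(-1)^{q+1}\Big(\sum_{i=0}^{q}(-1)^id^if+\sum_{i=q+1}^{n+1}(-1)^id^if\Big),$$
except that the first sum is absent if $q=0$ and the second is absent if $p=0$. Since $df=0$, only two components survive: $d^0f$ in bidegree $(n,0)$ and $-d^{n+1}f$ in bidegree $(0,n)$. Thus $\Delta F=\varepsilon f-\iota f$.

For the extension $N\to N\to1$, the edge map to $E_2^{0,q}$ is $\varepsilon^{-1}\iota$ on cohomology. For $1\to Q\to Q$, the edge map from $E_2^{p,0}$ is $\iota^{-1}\varepsilon$. Both are therefore the identity.

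The complexes and chain maps of §4 do not depend on $s$, and are natural in the extension and the module. The morphism $(N\to N\to1)\to(N\to G\to Q)$ induces restriction on the abutment and the inclusion $E_2^{0,q}\subseteq H^q(N,A)$. So the first edge map is restriction. The morphism $(N\to G\to Q)\to(1\to Q\to Q)$, with coefficient map $A^N\to A$, induces inflation on the abutment and the identity on $E_2^{p,0}$. So the second edge map is inflation. ∎

### Comparison with (5T)

The middle terms of (3) and (5T) are related by an inclusion
$$H^0(Q,\mathcal H^1(N,A))\subseteq H^1(N,A)^{|Q|}. \tag{7}$$
In Thomas's setting both have a concrete description. For a cocycle $c\in A(N)$, consider the equation
$$s(x)\,c(n^{s(x)})-c(n)=n\,b(x)-b(x)\qquad(x\in|Q|,\ n\in|N|). \tag{8}$$
By definition, the class of $c$ lies in the larger group if some function $b\colon|Q|\to A(*)$ solves (8). It lies in the smaller group if some *admissible* function $b\in A(Q)$ does.

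So (7) is an equality, and (5T) holds as printed, if $Q$ is pliant. The same is true if $N$ acts trivially on $A$, since one can then take $b=0$.

In general, (5T) is exact with a transgression extending $d_2$ if and only if (7) is an equality. Sufficiency is (3). For necessity, let $v$ be in the larger group. Its transgression is killed by inflation, so by (3) it equals $d_2w$ for some $w$ in the smaller group. Then $v-w$ is a restriction, so $v$ is in the smaller group too.

**Proposition 4.** *Assertion (5T) fails for continuous cochains, whatever maps are used in the sequence.*

*Proof.* Let $\mathbf C$ be the category of topological spaces. Let $N=\langle t\rangle$ be infinite cyclic and discrete. Let $Q$ be the group of sequences $x=(x_j)_{j\ge1}$ of signs with $x_j=1$ for almost all $j$, with the topology induced from the product $\prod_j\{\pm1\}$. Put $G=N\times Q$. The hypotheses of [T, §6] hold, taking the auxiliary open subgroup fixed there to be $G$.

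Let $V=c_0$ be the Banach space of real null sequences, with the action
$$(ta)_j=(1+1/j)\,a_j,\qquad (xa)_j=x_ja_j.$$
The action is jointly continuous. Indeed, $t$ is a bounded invertible operator, and if $x$ and $x'$ agree in the first $m$ places then
$$\|xa-x'a'\|\le\|a-a'\|+2\sup_{j>m}|a_j|.$$

The operator $t-1$ is injective, so $V^N=0$. Its image is $\{a: ja_j\to0\}$. This contains every finitely supported sequence, and so every $xa-a$, but it does not contain $(1/j)_j$. Hence
$$H^1(N,V)^{|Q|}=H^1(N,V)=V/(t-1)V\ne0.$$

We claim that $H^1(G,V)=0$. Let $c$ be a continuous cocycle and put $a=c(t)$. From $tx=xt$ we get
$$(t-1)c(x)=(x-1)a. \tag{9}$$
Let $x^{(j)}\in Q$ have its only entry $-1$ in place $j$. By (9), the $j$-th coordinate of $c(x^{(j)})$ is $-2ja_j$. Since $x^{(j)}\to1$, continuity gives $ja_j\to0$. So $a=(t-1)b$ for some $b\in V$. By (9) and the injectivity of $t-1$, we get $c(x)=(x-1)b$ for all $x\in Q$. Thus $c=db$, which proves the claim.

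The nonzero group $H^1(N,V)^{|Q|}$ therefore stands in (5T) between $H^1(G,V)=0$ and $H^2(Q,V^N)=0$. ∎

The step that fails in [T] is the assertion, in the proof of Theorem 10.26, that the map $E_1^{1,1}\to C^1(|Q|,H^1(N,A))$ is injective. An admissible family of coboundaries need not have an admissible family of primitives.

## 6. Products and Shapiro's lemma

Each remaining result follows by exhibiting a cofree resolution and taking its invariants.

**Normalisation.** Let $\bar{\mathcal C}^q(P,A)\subseteq\mathcal C^q(P,A)$ be the subpresheaf of normalised cochains, and put
$$\bar R_P^qA=[P,\bar{\mathcal C}^q(P,A)]\subseteq R_P^qA.$$
These are the functions normalised in all variables but the last. They are clearly preserved by $\sigma$. They are also preserved by $\partial$: if the $i$-th variable is 1 and is not the last, the terms $d^{i-1}$ and $d^i$ cancel and all others vanish. So $\bar R_PA$ is a cofree resolution of $A$, and Proposition 2 gives
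$$\bar{\mathcal C}(P,A)\simeq\mathcal C(P,A). \tag{10}$$

*Proof of Theorem B.* Let $D$ act on $R_GA$ through the values, and form the double complex
$$J^{p,q}=R_D^p(R_G^qA)=[D\times G,[D^p\times G^q,A]].$$
Right translation in the last $D$-variable and the last $G$-variable makes it a double complex of cofree $D\times G$-modules. Finite sums of cofree modules are cofree, so $\operatorname{Tot}J$ has cofree terms.

The equivariant maps
$$A\to R_GA\to\operatorname{Tot}J$$
are homotopy equivalences of complexes of presheaves. For the first this is Lemma 3. For the second, apply Lemma 3 to each $D$-module $R_G^qA$, and then Lemma 1. So $\operatorname{Tot}J$ is a cofree resolution of $A$.

By Lemma 3 its invariants are $\operatorname{Tot}\mathcal C(D,\mathcal C(G,A))$. Apply Proposition 2 and evaluate at $*$. For normalised cochains, replace $R$ by $\bar R$ throughout and use (10). ∎

If $D$ is $A$-pliant, then
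$$C^p(D,\mathcal C^q(G,A))=A(D^p\times G^q)=\operatorname{Map}(|D|^p,C^q(G,A)).$$
So the normalised form of Theorem B gives the quasi-isomorphism asserted in [T, Theorem 11.6], and gives it as a homotopy equivalence. Theorem B is a form of the Eilenberg–Zilber theorem [EZ], which we have not used.

*Proof of Theorem C.* Put $J^q=[H^q\times G,A]$ for $q\ge0$, with $\partial=\sum_{i=0}^{q+1}(-1)^id^i$ given by the same formulas as before. Right translation in the last variable makes $J$ a complex of cofree $G$-modules with $J^G=\mathcal C(H,A)$. The kernel of $J^0\to J^1$ is $\operatorname{Ind}A$. Put $J^{-1}=\operatorname{Ind}A$ and write $d^0$ for its inclusion.

Define $\sigma\colon J^q\to J^{q-1}$ by
$$
\begin{aligned}
(\sigma f)(h_1,\dots,h_{q-1},y)&=f(h_1,\dots,h_{q-1},\rho(y),e(y)) &&(q\ge1),\\
(\sigma f)(y)&=\rho(y)f(e(y)) &&(q=0).
\end{aligned}
$$
The last two identities in (4) show that $\sigma(J^0)\subseteq\operatorname{Ind}A$ and that $\sigma d^i=d^i\sigma$ for $0\le i\le q$. The first gives $\sigma d^{q+1}=1$. These are the identities (5), so $J$ is a cofree resolution of $\operatorname{Ind}A$. Apply Proposition 2, and (10) for normalised cochains. ∎

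For groups, [T, Theorem 9.8] assumes a morphism $\rho$ with $\rho(hy)=h\rho(y)$. It is the case $e(y)=\rho(y)^{-1}y$ of Theorem C.

For [T, Theorem 12.1], apply Theorem C to $D\times H\to D\times G$, with the morphisms $(\delta,y)\mapsto(\delta,\rho(y))$ and $(\delta,y)\mapsto(1,e(y))$. The resulting induced module is identified with the module induced from $H$ to $G$, with $D$ acting on values, by $f\mapsto f(1,-)$. The inverse sends $\phi$ to $(\delta,y)\mapsto\delta\phi(y)$.
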